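# The sharp cost of learning in the secretary problem with uncertain acceptance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma(p)$ be the limiting optimal robust ratio in the secretary problem in which each offer is accepted with probability $p$. Perez-Salazar, Singh and Toriello proved a lower bound of $0.51$ as $p\to0$. They conjectured that $\gamma(p)$ tends to the i.i.d. prophet constant $\rho\approx0.745$. We prove this conjecture and determine the next term: $\gamma(p)=\rho-Cp+O((p\ln(1/p))^{3/2})$, with an explicit constant $C\approx0.87$. We also give explicit two-sided bounds for every $p$, prove that $\gamma$ is strictly decreasing, and show that the optimal policy is unique and has finitely many thresholds.

## 1. Introduction

There are $n$ candidates, ranked $1$ (best) to $n$, who arrive in uniformly random order. A decision maker sees only relative ranks and may make an offer to the current candidate. Each offer is accepted independently with known probability $p$, and the first acceptance ends the process. Put $b_k=1-(1-p)^k$. The *robust ratio* of a policy is
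$$\min_{k\le n}\ \frac{\mathbb P(\text{a candidate of rank at most }k\text{ is hired})}{b_k}.$$
Its optimal value $\gamma_n^*(p)$ is also the best competitive ratio of a rank-based algorithm against the value of the best willing candidate. As $n\to\infty$, it decreases to a limit $\gamma(p)$ [1]. Lower bounds on $\gamma(p)$ therefore hold for every $n$.

### Previous results

Let $\rho=1/\beta\approx0.7454$, where $\int_0^1(y(1-\ln y)+\beta-1)^{-1}dy=1$. This is the optimal constant in the i.i.d. prophet inequality [3, 4, 5]. The best bounds on $\gamma$ that I know of are those of Perez-Salazar, Singh and Toriello [1], who build on Smith [2]:

- $\gamma(p)\le\min\{\rho,\ p^{p/(1-p)}\}$ for all $p$.
- $\gamma(p)=p^{p/(1-p)}$ for $p\ge p^*\approx0.594$, attained by a single threshold.
- $\gamma(p)\ge0.466$ for $p\le p^*$, and the bound improves to $0.51$ as $p\to0$.

They conjectured that $\gamma(p)\to\rho$ as $p\to0$, and left open whether $\gamma$ is decreasing and convex. Recent work on uncertain acceptance [10] concerns a different model, with known distributions.

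When samples are supplied in advance, Rubinstein, Wang and Weinberg [6] proved convergence to $\rho$. Correa, Cristi, Epstein and Soto [7] showed that $O(1/\delta)$ samples per candidate give $\rho-\delta$, and that threshold rules are optimal in their model. In our problem all information must be gathered online. Setting aside an initial fraction $\delta$ as a sample suggests a loss of order $\delta+p/\delta\ge2\sqrt p$. We show that the true loss is linear in $p$ and find its coefficient.

### New results

For $0<g<1$ and $x\ge0$, define
$$\sigma_g(x)=1-g+g(1+x)e^{-x},\qquad u_g(x)=\frac{ge^{-x}}{\sigma_g(x)^2},\qquad \theta_g(x)=\int_0^x\sigma_gu_g,$$
$$I(g)=\theta_g(\infty)=\int_0^\infty\frac{dx}{(1/g-1)e^x+1+x},\qquad \hat u_g(s)=\int_0^\infty e^{-sx}u_g(x)\,dx.$$
The function $I$ is smooth and increasing, with $I(0+)=0$ and $I(\rho)=1$.

**Theorem 1 (sharp asymptotics).** As $p\to0$,
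$$\rho-Cp-O\big((p\ln\tfrac1p)^{3/2}\big)\ \le\ \gamma(p)\ \le\ \rho-Cp+O(p^{3/2}),$$
where $C=(\Lambda_1+\Lambda_2)/I'(\rho)$ and
$$\Lambda_1=\int_0^\infty\min\Big\{1,\frac{\hat u_\rho(s)}s\Big\}ds,\qquad \Lambda_2=\frac\rho2\int_0^\infty\frac{xe^{-x}u_\rho(x)}{\theta_\rho(x)}\,dx.$$

Numerically, $\Lambda_1\approx1.46$, $\Lambda_2\approx0.32$, $I'(\rho)\approx2.05$ and $C\approx0.87$.

**Theorem 2 (explicit bounds).** Let $0<p<1$.

(a) If $g$ solves $I(g)=\int_p^1(p/t)^{4p/7}dt$, then
$$\gamma(p)\ge\big(p+(1-p)g\big)^{1/(1-p)}.$$

(b) For every $g\in(0,\rho]$,
$$\gamma(p)\le g+\frac1{I'(g)}\int_0^{1-I(g)}\Big(1-\frac{gp^2}{t(t+p)}\Big)^+dt.$$

The bound in (a) tends to $\rho$ as $p\to0$ and to $1/e$ as $p\to1$. Taking $g=\rho$ in (b) recovers $\gamma(p)\le\rho$, so Theorem 2 alone proves the conjectured limit. The table gives numerical evaluations. The only numerical fact about $\rho$ used in the proofs is $\rho<3/4$.

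| $p$ | 0.01 | 0.05 | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 |
|---|---|---|---|---|---|---|---|
| Lower bound of [1] | .466 | .466 | .466 | .466 | .466 | .466 | .466 |
| Theorem 2(a) | .730 | .693 | .658 | .603 | .559 | .521 | .488 |
| Theorem 2(b), where better | .741 | .722 | .701 | .663 | | | |
| Upper bound of [1] | .746 | .746 | .746 | .669 | .597 | .543 | .500 |

A *threshold rule* with times $t_1\le t_2\le\cdots$ makes an offer to a candidate of relative rank $j$ exactly when at least a fraction $t_j$ of the sequence has passed.

**Theorem 3 (the optimal policy).** Let $0<p\le1$ and $N=\lceil(8/p)\ln(8/p)\rceil$. The limiting problem has a unique optimal policy, up to null sets. It is a threshold rule with $t_1\le p\,\gamma(p)$ that never makes offers to relative ranks greater than $N$. Dropping all constraints with $k>N$ does not change the optimal value. Moreover, $\gamma$ is strictly decreasing on $(0,1]$.

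Convexity of $\gamma$ remains open.

## 2. Preliminaries

Throughout, $h=p/t$. Let $\mathrm{NB}(j,r)$ be the number of Bernoulli$(r)$ trials needed for $j$ successes, with $\mathrm{NB}(0,r)=0$. Let $\Gamma_j$ be a sum of $j$ independent unit exponentials. With independent randomness at each level, thinning gives
$$\mathrm{NB}(\mathrm{NB}(j,r),r')\overset d=\mathrm{NB}(j,rr'),\qquad \Gamma_{\mathrm{NB}(j,r)}\overset d=\Gamma_j/r. \tag{1}$$
Also, $\sum_{j\ge1}\mathbb P(\mathrm{NB}(j,r)=\ell)=r$ for each $\ell\ge1$.

### 2.1 The limiting problem

A *policy* is a measurable function $\alpha(t,j)$ on $[0,1]\times\mathbb N$ such that
$$0\le t\alpha(t,j)\le S(t):=1-p\int_0^t\sum_i\alpha(s,i)\,ds.$$
Here $\alpha(t,j)$ is the density of offers to relative rank $j$, which may exceed $1$, and $S(t)$ is the probability that nobody has been hired by time $t$. The probabilities of hiring rank $\ell$ and of hiring a rank at most $k$ are
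$$f_\ell=p\int_0^1\sum_j\alpha(t,j)\,\mathbb P(\mathrm{NB}(j,t)=\ell)\,dt,\qquad F_k=\sum_{\ell\le k}f_\ell.$$
We use one result from [1] (Lemmas 1 and 2 there):
$$\gamma_n^*(p)\ \downarrow\ \gamma(p)=\sup_\alpha\,\inf_{k\ge1}F_k/b_k.$$

A *rule* is an integer-valued function $K(t)\ge0$. It makes offers to the relative ranks $j\le K(t)$, so that
$$S(t)=\exp\Big(-\int_0^t\frac{pK(s)}s\,ds\Big),\qquad \alpha(t,j)=\frac{S(t)}t\mathbf 1_{j\le K(t)}.$$
Summing over $j\le K(t)$ gives
$$f_\ell=p\int_0^1S(t)\,\mathbb P\big(\mathrm{NB}(K(t),t)\ge\ell\big)\,dt. \tag{2}$$
A rule *covers* $g$ if $f_\ell\ge gp(1-p)^{\ell-1}$ for every $\ell$. This implies $\gamma(p)\ge g$.

### 2.2 Duality

A *utility* is a nonzero, nonnegative, nonincreasing, summable sequence $c$. Define
$$W_j(t)=\mathbb E\,c_{\mathrm{NB}(j,t)}=\sum_k(c_k-c_{k+1})\,\mathbb P(\mathrm{Bin}(k,t)\ge j),\qquad H(t,v)=h\sum_j(W_j(t)-v)^+.$$
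On $(0,1]\times[0,\infty)$, the function $H$ is continuous, nonincreasing in $v$, and at most $p\sum_\ell c_\ell$. Hence the equation $-V'=H(t,V)$ with $V(1)=0$ has a solution $V_c$. It is positive on $[0,1)$ because $H(1,0)>0$. Equations of this type go back to Mucci [8].

A *supersolution* is a Lipschitz function $V\ge0$ with $V(1)=0$ and $-V'\ge H(t,V)$ almost everywhere.

**Lemma 4.** For every policy and every supersolution $V$,
$$\sum_\ell c_\ell f_\ell\le V(0)-\int_0^1S\,\big(-V'-H(t,V)\big)\,dt. \tag{3}$$
Consequently $\gamma(p)\le V(0)/W_1(p)$. The maximum of $\sum c_\ell f_\ell$ is $V_c(0)$. Up to null sets, the only maximizer is the threshold rule in which $W_j(t_j)=V_c(t_j)$ if $c_j>0$, and $t_j=1$ otherwise.

*Proof.* We have $\sum c_\ell f_\ell=p\int\sum_j\alpha W_j$ and $V(0)=-\int(SV)'$. Thus
$$V(0)-\sum c_\ell f_\ell=\int_0^1\Big[-SV'-p\sum_j\alpha(t,j)(W_j-V)\Big]dt,$$
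and (3) follows from $0\le t\alpha\le S$. A policy with robust ratio $\lambda$ satisfies
$$\sum c_\ell f_\ell=\sum(c_k-c_{k+1})F_k\ge\lambda W_1(p),$$
which gives the bound on $\gamma(p)$.

If $c_j>0$, then $W_j-V_c$ increases strictly from a negative to a positive value. If $c_j=0$, it is negative on $[0,1)$. So for $V=V_c$, equality holds in (3) exactly when $t\alpha(t,j)=S(t)\mathbf 1_{t\ge t_j}$ almost everywhere. ∎

The same argument on $[t,1]$ shows that $V_c(t)$ is the maximum of $\sum c_\ell f_\ell$ over policies that make no offers before $t$. It also shows that $V_c\le V$ for every supersolution $V$.

### 2.3 A family of test utilities

Fix $g$ and drop it from subscripts. Put
$$U(x)=\int_x^\infty u,\qquad \phi(x)=\int_0^xU,$$
$$B(z,x)=\phi(x)+U(x)(z-x)-\phi(z)=\int_x^z(z-w)u(w)\,dw\ \ge0.$$
Differentiating $I$ under the integral gives $U(0)=gI'(g)$. The following utility is a smoothed form of the extremal instance of Hill and Kertz [3, 4].

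**Lemma 5.** For $c_\ell=p^{-1}\mathbf 1_{\ell=1}+\mathbb E\,U(p\Gamma_\ell)$, we have $W_1(p)=I'(g)$ and
$$H(t,U(x))=\frac1{\sigma(x)}-D(h,x),\qquad D(h,x):=\min\Big\{\frac1{\sigma(x)},\ \inf_{K\ge1}\mathbb E\,B(h\Gamma_K,x)\Big\}.$$

*Proof.* By (1), $W_j(t)=h^{-1}\mathbf 1_{j=1}+\mathbb E\,U(h\Gamma_j)$. In particular $W_1(p)=1+\int u(1-e^{-x})\,dx$. Integrating the identity $(e^{-x}/\sigma)'=u(1-e^{-x})-u/g$ shows that this equals $U(0)/g=I'(g)$.

The densities of $h\Gamma_1,\dots,h\Gamma_K$ at $z$ sum to $h^{-1}\mathbb P(h\Gamma_K>z)$. Hence, for $K\ge1$,
$$h\sum_{j\le K}(W_j-U(x))=1+\mathbb E\,\phi(h\Gamma_K)-hKU(x)=1+\phi(x)-xU(x)-\mathbb E\,B(h\Gamma_K,x).$$
Finally, $1+\phi-xU=1/\sigma$, since both sides equal $1$ at $0$ and have derivative $xu$. As $W_j$ is nonincreasing in $j$, $H$ is the supremum of these partial sums and $0$. ∎

We will use the elementary estimates
$$u(x)\asymp e^{-x},\qquad |u'|=O(u),\qquad \theta(x)\asymp\min\{x,1\},\qquad I(g)-\theta(x)\asymp e^{-x}.$$
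We also need two estimates on $B$. Since $B(z,x)\ge\int_x^\infty(z-w)^+u(w)\,dw$, for every $K\ge1$,
$$\mathbb E\,B(h\Gamma_K,x)\ge h\int_x^\infty e^{-w/h}u(w)\,dw,\qquad\text{and}\qquad \mathbb E\,B(h\Gamma_1,0)=h\hat u(1/h). \tag{4}$$
Next let $q=hK$. The variable $h\Gamma_K$ has mean $q$, variance $hq$, and third absolute central moment $O((hq)^{3/2})$. As $\phi'''$ is bounded, Taylor's theorem gives, uniformly in $h$, $K\ge1$ and $x$,
$$\mathbb E\,B(h\Gamma_K,x)=B(q,x)+\tfrac12hq\,u(q)+O((hq)^{3/2}). \tag{5}$$

## 3. The sweeping rule

By (2), a rule covers $g$ if the mixture of the laws $\mathrm{NB}(K(t),t)$, with weights $S(t)\,dt/g$, stochastically dominates the geometric law $\mathrm{NB}(1,p)$. We view that geometric law as the state at time $1$ of a birth process started at time $p$. We then remove its mass at rate $S/g$, always from the lowest occupied state, and take that state as $K(t)$. The construction is in the spirit of Root's barrier embedding [9].

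For $s\le t$, let
$$P_{s,t}(i,j)=\mathbb P(\mathrm{NB}(i,s/t)=j)=t^{-j}\binom{j-1}{i-1}s^i(t-s)^{j-i}.$$
By (1), these kernels satisfy $P_{s,t}P_{t,t'}=P_{s,t'}$. They preserve stochastic order.

Fix $p,g\in(0,1)$ and a starting time $a\in(0,p]$ with $p-a<g$. For now, allow time to run beyond $1$. Set $K=0$ before $a$ and $K=1$ on $[a,p]$. Write
$$q=hK,\qquad S(t)=e^{-\int_a^tq},\qquad y(t)=1-\frac1g\int_a^tS,\qquad x=-\ln y.$$
For $t\ge p$, define the signed residual masses
$$m_j(t)=P_{p,t}(1,j)-\frac1g\int_a^tS(s)P_{s,t}(K(s),j)\,ds. \tag{6}$$
They satisfy $\sum_jm_j=y$ and $m_j\le h(1-h)^{j-1}$. With $\mu_j=t^jm_j$, differentiation gives
$$\mu_j'=(j-1)\mu_{j-1}-\frac{t^jS}g\mathbf 1_{j=K}. \tag{7}$$

From time $p$, run phases $k=1,2,\dots$. In phase $k$, set $K=k$ until $m_k$ or $y$ vanishes. If $y$ vanishes, stop. Otherwise start phase $k+1$. Let $T\le\infty$ be the supremum of the times covered by the phases, and set $K=0$ from $T$ on.

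**Lemma 6.** The construction is well defined and has the following properties.

1. For $p\le t<T$, we have $m_j=0$ for $j<K$, and $\{j:m_j>0\}$ is a nonempty interval starting at $K$.
2. For $a\le t<T$, we have $q\le x+h$.
3. If $T<\infty$, then $y(T)=0$, and the law $\nu=\frac1g\int_a^TS(s)P_{s,T}(K(s),\cdot)\,ds$ stochastically dominates $\mathrm{NB}(1,p/T)$.
4. If $T\le1$, the rule covers $g$.

*Proof.* At time $p$ we have $m_j\le0$ for $j\ge2$, and so $m_1\ge y>0$. Thus part 1 holds at the start of phase $1$. Suppose it holds at the start $s$ of phase $k$. During the phase $\mu_k>0$, and (7) gives $\mu_j=0$ for $j<k$. Equation (7) also shows:

(∗) Once $\mu_k,\dots,\mu_j$ are all positive, $\mu_{k+1},\dots,\mu_{j+1}$ increase for the rest of the phase.

We show by induction on $j\ge k$ that, during the phase, $\mu_j(t)>0$ implies $\mu_k(t),\dots,\mu_j(t)>0$. The case $j=k$ is trivial. If $\mu_{j+1}(t)>0$, then by (7) either $\mu_{j+1}(s)>0$, or $\mu_j>0$ at some time in $(s,t)$. In both cases $\mu_k,\dots,\mu_j$ are all positive at some time in $[s,t]$, and (∗) applies. So part 1 holds throughout the phase.

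If the phase ends with $y>0$, then some $m_j$ is positive at that moment. Any such $m_j$ was positive slightly earlier, so by (∗) the masses $m_{k+1},\dots,m_j$ are all positive at the end. Hence part 1 holds at the start of phase $k+1$.

For $t\ge p$, part 1 gives $y\le(1-h)^{K-1}\le e^{-h(K-1)}$. This proves part 2, which is trivial on $[a,p]$. It also gives $y(T)=0$ when $T<\infty$ and there are infinitely many phases. With finitely many phases, $y(T)=0$ by construction.

By part 1, for each $\ell$, either $m_j\ge0$ for all $j<\ell$, or $m_j\le0$ for all $j\ge\ell$. In both cases $\sum_{j\ge\ell}m_j(t)\le y(t)$. Letting $t\uparrow T$ gives $\sum_{j\ge\ell}m_j(T)\le0$, which proves part 3. Applying $P_{T,1}$ and using (2) proves part 4. ∎

## 4. Proof of Theorem 2

### Part (a)

The stated $g$ satisfies $g<\rho<3/4$. Run the sweeping rule with $a=p$. We first show that $T\le1$.

Put $d_j=\mu_{j+1}-(t-p)\mu_j$, so that $d_j(p)=0$. By (7),
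$$d_K'=(K-1)\mu_K+(t-p)t^KS/g\ge0,\qquad d_j'=(j-1)d_{j-1}\quad(j>K).$$
Induction over phases and over $j$ gives $d_j\ge0$ for $j\ge K$. In other words,
$$m_{j+1}\ge(1-h)m_j\ge0\qquad(j\ge K). \tag{8}$$

Let $M=h\sum_jjm_j$ and $\xi=M/y-1$. By (8), $\sum_{j\ge K+i}m_j\ge(1-h)^iy$ for $i\ge0$. Summing these tails gives $M\ge y\,(h(K-1)+1)$. In the other direction, let $J=\mathrm{NB}(1,h)$. The bounds $0\le m_j\le\mathbb P(J=j)$, Jensen's inequality and (1) give
$$M-xy\le\mathbb E(hJ-x)^+\le\mathbb E(h\Gamma_J-x)^+=e^{-x}=y.$$
Therefore
$$0\le q-h\le\xi\le x. \tag{9}$$
Taking first moments in (6) gives $M=1-\frac1g\int_p^tqS=1-(1-S)/g$. In particular $M'=qy'$, and it follows that
$$x'=\frac S{gy}=(1/g-1)e^x+1+\xi,\qquad \xi'=(1+\xi-q)x'.$$

Define
$$G(z)=(1/g-1)e^{x+z}+1+\xi+z,\qquad \Psi(x,\xi)=\int_0^\infty\frac{dz}{G(z)}.$$
Then $x'=G(0)$, $\Psi_x+\Psi_\xi=-1/G(0)$, and $\Psi_\xi=-\int G^{-2}$. Hence
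$$\frac{d\Psi}{dt}=-1+(q-\xi)\,G(0)\int_0^\infty G^{-2}\,dz. \tag{10}$$

We have $1/g-1\ge1/3$, and $1+e^v/3\ge4v/3$ for all $v$. Together with (9), these give
$$1\le\frac{G(z)}{G'(z)}=1+\frac{\xi+z}{1+(1/g-1)e^{x+z}}\le\frac74.$$
Substituting $w=G(0)/G(z)$, we obtain
$$\int_0^\infty\Big(w-\frac47\Big)w\,dz=\int_0^1\Big(w-\frac47\Big)\frac G{G'}\,dw\le\frac74\cdot\frac{(3/7)^2}2-\frac{(4/7)^2}2<0.$$
Thus $G(0)\int G^{-2}\le\frac47\Psi$. By (9) and (10), $d\Psi/dt\le-1+\frac47h\Psi$, that is,
$$\frac d{dt}\Big[(p/t)^{4p/7}\Psi\Big]\le-(p/t)^{4p/7}.$$
At time $p$ we have $\Psi=\Psi(0,0)=I(g)$, and $\Psi$ stays positive. So $\int_p^t(p/s)^{4p/7}ds<I(g)$ for all $p\le t<T$. By the choice of $g$, this gives $T\le1$, and the rule covers $g$.

Now modify the rule by also setting $K=1$ on $[rp,p)$, where $0<r\le1$. This multiplies $S$ by $r^p$ after time $p$. Since $(1-t)^{\ell-1}\ge(1-p)^{\ell-1}$ for $t\le p$, formula (2) shows that the new rule covers
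$$\int_{rp}^p(rp/t)^p\,dt+r^pg=\frac{r^p\,(p+(1-p)g)-pr}{1-p}.$$
For $r=(p+(1-p)g)^{1/(1-p)}$, this equals $r$. ∎

### Part (b)

Use the utility of Lemma 5 and put $t_*=1-I(g)$. On $[t_*,1)$, define $V(t)=U(x)$, where $\theta(x)=t-t_*$, and set $V(1)=0$. Then $-V'=1/\sigma(x)\ge H(t,V)$.

Extend $V$ continuously to $[0,t_*]$ by $-V'=\big(1-gh^2/(1+h)\big)^+$. On this interval $V\ge U(0)$. Lemma 5, (4) and $u(x)\ge ge^{-x}$ give
$$H(t,V)\le H(t,U(0))=\big(1-h\hat u(1/h)\big)^+\le-V'.$$
So $V$ is a supersolution. Since $U(0)=gI'(g)$ and $W_1(p)=I'(g)$, Lemma 4 gives the claim. ∎

## 5. The upper bound in Theorem 1

In Sections 5 and 6, the functions $\sigma,u,\hat u,\theta,U,\phi,B$ without a subscript have parameter $\rho$. We write $\Lambda=\Lambda_1+\Lambda_2$ and assume that $p$ is small. All implied constants are absolute.

Let $c$ be the utility of Lemma 5. By the supersolution just constructed, $0<V_c(t)\le U(0)$ for $t<1$. Define $x=x(t)$ by $V_c(t)=U(x)$, and put $\vartheta(t)=\theta(x(t))$. Lemma 5 gives $\vartheta'=1-\sigma(x)D(h,x)\in[0,1]$. Since $\vartheta(1-)=1$,
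$$\vartheta(t)=t+\int_t^1\sigma D.$$
Because $\sigma\le1$, we have $U(x)\le U(0)-\theta(x)$. Lemma 4 therefore gives
$$\gamma(p)\le\rho-\vartheta(0)/I'(\rho).$$
It suffices to prove $\int_0^1\sigma D\,dt\ge\Lambda p-O(p^{3/2})$. We may assume that this integral is at most $\Lambda p$, so that
$$t\le\vartheta(t)\le t+\Lambda p. \tag{11}$$

**The range $p^2\le t\le\sqrt p$.** Here $x=O(t+p)$ and $\sigma(x)=1-O(p)$. By (4),
$$D\ge\min\{1,h\hat u(1/h)\}-O(hx).$$
The error term integrates to $O(p^{3/2})$. Substituting $t=ps$ and using $\hat u(s)=O(1/s)$, we see that this range contributes at least $\Lambda_1p-O(p^{3/2})$.

**The range $\sqrt p\le t\le1-\sqrt p$.** By (11), $t\asymp\min\{x,1\}$ and $u(x)\asymp e^{-x}\asymp1-t$. Hence $\sqrt h=O(u(x))$ and $hx=O(p(1+x))=o(1)$. We claim that
$$D\ge\tfrac12hx\,u(x)-O\big(h^2+(hx)^{3/2}\big). \tag{12}$$
The term $1/\sigma\ge1$ in the definition of $D$ satisfies this bound. Now fix $K\ge1$, and put $q=hK$ and $d=|q-x|$. There is a constant $\kappa>0$ with $B(q,x)\ge\kappa u(x)\min\{1,d\}^2$.

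If $d\ge1$, Jensen's inequality gives $\mathbb E\,B(h\Gamma_K,x)\ge\kappa u(x)\ge\frac12hx\,u(x)$.

If $d<1$, then
$$|qu(q)-xu(x)|=O((1+x)u(x)d),\qquad (hq)^{3/2}=O\big((hx)^{3/2}+h\,u(x)d\big).$$
So (5) gives
$$\mathbb E\,B(h\Gamma_K,x)\ge\tfrac12hx\,u(x)+u(x)\big[\kappa d^2-O(h(1+x)d)\big]-O((hx)^{3/2}).$$
The middle term is at least $-O(h^2(1+x)^2u(x))=-O(h^2)$. This proves (12).

The error in (12) integrates to $O(p^{3/2})$. For the main term, use $h\ge p/\theta(x)$, $dt\ge d\vartheta$, and $\sigma\,d\vartheta=\rho e^{-x}dx$. It contributes at least
$$\frac{p\rho}2\int_{x(\sqrt p)}^{x(1-\sqrt p)}\frac{xe^{-x}u(x)}{\theta(x)}\,dx=\Lambda_2p-O(p^{3/2}).$$
The last step holds because $xu/\theta$ is bounded, and the omitted ranges have measure $O(\sqrt p)$ under $e^{-x}dx$. Adding the two contributions completes the proof. ∎

## 6. The lower bound in Theorem 1

Let $\tau$ be the unique solution of $\hat u(\tau)=\tau$. Since $\sigma(x)\ge(1+x)e^{-x}$, we have $\hat u(1)\le\rho$, and so $\tau<1$. Note that
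$$\Lambda_1=\tau+\int_\tau^\infty\frac{\hat u(s)}s\,ds. \tag{13}$$
Put $\varepsilon=p\ln(1/p)$. Run the sweeping rule with $a=\tau p$ and any $g$ satisfying $|g-\rho|\le(C+1)p$. We prove, uniformly in $g$, that
$$T\le I(g)+\Lambda p+O(\varepsilon^{3/2}). \tag{14}$$
This suffices. Indeed, $I(g)=1+I'(\rho)(g-\rho)+O(p^2)$. So $g=\rho-Cp-A_0\varepsilon^{3/2}$ gives $T\le1$ for a large enough constant $A_0$, and Lemma 6 applies.

### Step 1: an averaged estimate

Use $x=-\ln y$ as the independent variable, so that $t,h,K,q,S$ are functions of $x$. We have $dS/dx=-gqe^{-x}$ and $\sigma_g'=-gxe^{-x}$. Thus
$$\frac{dt}{dx}=\frac{ge^{-x}}S,\qquad S=\sigma_g-g\Delta,\qquad \Delta(x):=\int_0^x(q(z)-z)e^{-z}dz. \tag{15}$$
For $t<\min\{T,5\}$, Lemma 6(2) gives
$$\Delta(x)\le\int_0^xh(z)e^{-z}dz=\frac1g\int_a^t\frac{pS}s\,ds=O(\varepsilon).$$
Hence $S\ge1-g-O(\varepsilon)\ge1/4$ on this range, which forces $T\le a+4g<5$. In particular, $x$ runs over all of $[0,\infty)$, and $\int_0^\infty he^{-x}dx=O(\varepsilon)$.

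Comparing means in Lemma 6(3) gives $\int qe^{-x}dx\ge1=\int xe^{-x}dx$. Together with $q-x\le h$, this yields
$$\int_0^\infty|q-x|e^{-x}dx\le2\int_0^\infty he^{-x}dx=O(\varepsilon). \tag{16}$$
So $\Delta=O(\varepsilon)$ uniformly. Expanding $1/S$ in (15) and using $g=\rho+O(p)$, we obtain
$$t(x)=a+(1+O(\varepsilon))\,\theta(x),\qquad T=a+I(g)+\rho\int_0^\infty u\Delta\,dx+O(\varepsilon^2). \tag{17}$$

### Step 2: a pointwise estimate

We claim that, for all $x$,
$$e^{-q(x)}\min\{1,(x-q(x))^+\}^2=O(\varepsilon). \tag{18}$$
Fix $x$, put $\bar q=q(x)$, and suppose $d=x-\bar q>0$. For $z\in[\bar q,x]$, equations (15) and (17) give
$$t(x)-t(z)=O(e^{-z}\min\{1,x-z\}),\qquad \bar q/t(z)\le z/t(z)=O(1+z).$$
Since $K$ is nondecreasing before time $T$, there is a constant $A$ such that
$$q(z)\le\bar q\,\frac{t(x)}{t(z)}\le\bar q+A\min\{1,x-z\}.$$
If $d\le A+2$, then $z-q(z)\ge d/2$ on $[x-d/(2A+2),\,x]$. If $d>A+2$, then $z-q(z)\ge1$ on $[\bar q+A+1,\,\bar q+A+2]$. In either case, restricting (16) to the indicated interval proves (18).

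When $q<x$, we have $B(q,x)=O\big((x-q)e^{-q}\min\{1,x-q\}\big)$. By (18), this is $O((x-q)\sqrt\varepsilon)$. When $q\ge x$, Lemma 6(2) gives $B(q,x)=O(h^2)$. So in all cases
$$B(q,x)=O\big(\sqrt\varepsilon\,|q-x|+h^2\big). \tag{19}$$

### Step 3: reduction to $B$

Let $X$ be a unit exponential. Given $X=x$, let $Y$ have the law of $h(x)\Gamma_{K(x)}$. Fubini's theorem and the definition of $B$ give
$$\int_0^\infty u\Delta\,dx=\mathbb E[U(X)(Y-X)]=\mathbb E\,B(Y,X)+\mathbb E\,\phi(Y)-\mathbb E\,\phi(X). \tag{20}$$

Put $\eta=p/T$ and $\psi=\phi(\infty)-\phi$, so that $0\le\psi(z)=O(e^{-z})$. By (1), $Y$ has the law of $\eta\Gamma_J$ with $J\sim\nu$. Likewise, $X$ has the law of $\eta\Gamma_J$ with $J=\mathrm{NB}(1,\eta)$. Hence
$$\mathbb E\,\phi(Y)-\mathbb E\,\phi(X)=\sum_jm_j(T)\,\mathbb E\,\psi(\eta\Gamma_j).$$
Let $K_*=\sup K$. We have $m_j(T)=0$ for $j<K_*$, so the sum vanishes if $K_*=\infty$. Otherwise it is at most a constant times
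$$\sum_{j\ge K_*}\eta(1-\eta)^{j-1}(1+\eta)^{-j}\le\Big(\frac{1-\eta}{1+\eta}\Big)^{K_*-1}=O(e^{-2\eta K_*}).$$
As $x\to\infty$ we have $q(x)\to\eta K_*$, so (18) gives $e^{-\eta K_*}=O(\varepsilon)$. Combining this with (17) and (20),
$$T\le\tau p+I(g)+\rho\int_0^\infty e^{-x}\,\mathbb E\,B(h\Gamma_K,x)\,dx+O(\varepsilon^2). \tag{21}$$

### Step 4: evaluating the integral

By (17), $h\le(1+O(\varepsilon))\,p/\theta(x)=O(p(1+1/x))$.

**The range $x\le\sqrt p$.** Write $h\Gamma_K=h\Gamma_1+Y'$, where $Y'$ is independent of $\Gamma_1$ and has the law of $h\Gamma_{K-1}$. Lemma 6(2) gives $\mathbb EY'\le x$ and $\mathbb E(Y')^2\le2x^2$. Both partial derivatives of $B(z,w)$ are $O(|z-w|)$. So, by (4),
$$\mathbb E\,B(h\Gamma_K,x)=\mathbb E\,B(h\Gamma_1,0)+O(hx+x^2)=h\hat u(1/h)+O(p).$$
Since $e^{-x}dx=S\,dt/g\le dt/g$, this range contributes to (21) at most
$$p\int_\tau^\infty\frac{\hat u(s)}s\,ds+O(p^{3/2}).$$

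**The range $x>\sqrt p$.** Here $h=O(\sqrt p)$ and $q\le x+h=O(x)$, so $hq=O(p(1+x))$. The function $zu(z)$ is Lipschitz. Thus (5) and (19) give
$$\mathbb E\,B(h\Gamma_K,x)\le\tfrac12hx\,u(x)+O\big(\sqrt\varepsilon\,|q-x|+h^2+p^{3/2}(1+x)^{3/2}\big).$$
The main term contributes at most $(1+O(\varepsilon))\Lambda_2p$. The errors contribute $O(\varepsilon^{3/2})$, by (16) and the bound $\int_{\sqrt p}^\infty h^2e^{-x}dx=O(p^{3/2})$.

Substituting both contributions into (21) and using (13) proves (14). This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

**A worst-case utility.** The utilities supported on $\{1,\dots,N\}$ with $W_1(p)=1$ form a compact set. By the remark after Lemma 4, $V_c(t)$ is continuous in $c$, uniformly in $t$. Choose $c$ in this set to minimize $V_c(0)$. Let $\lambda$ be the minimum, and let $\pi$ be the associated threshold rule. Lemma 4 gives $\gamma(p)\le\lambda$, and this bound uses only the constraints with $k\le N$.

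Fix $k\le N$. For $\delta>0$, let $\pi^\delta$ be the optimal rule for the utility $c^\delta_\ell=c_\ell+\delta\mathbf 1_{\ell\le k}$. By minimality and homogeneity,
$$\lambda(1+\delta b_k)\le V_{c^\delta}(0)\le\lambda+\delta F_k(\pi^\delta).$$
As $\delta\downarrow0$, the thresholds of $\pi^\delta$ converge to those of $\pi$. This follows because $W_j-V_c$ is strictly negative before $t_j$ and strictly positive after it. Therefore $F_k(\pi)\ge\lambda b_k$ for all $k\le N$.

**The remaining constraints.** The robust ratio of $\pi$ is at least $\lambda b_N$. By Theorem 2(b),
$$\lambda\le\rho/b_N\le\rho/(1-8^{-8})<3/4.$$
The function $W_1$ is concave and strictly increasing, with $W_1(0)=0$ and $W_1(p)=1$. Also, $V_c$ is constant on $[0,t_1]$. Hence $W_1(t_1)=\lambda\le W_1(\lambda p)$, and so $t_1\le\lambda p\le3p/4$.

We have $\int_{t_1}^1S=F_1/p\ge\lambda$. As $S$ is nonincreasing, it follows that $\int_{t_1}^{t_1+p/8}S\ge\lambda p/8$. For $k\ge N$, formula (2) now gives
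$$f_{k+1}\ge p\cdot\frac{\lambda p}8\Big(1-\frac{7p}8\Big)^k\ge\lambda p(1-p)^k.$$
The last step uses $1-p\le(1-p/8)(1-7p/8)$ and $(1-p/8)^N\le p/8$.

Thus $F_k(\pi)\ge\lambda b_k$ for every $k$, so $\pi$ is optimal and $\gamma(p)=\lambda$. Any optimal policy has $\sum c_\ell f_\ell\ge\lambda=V_c(0)$, and so equals $\pi$ by Lemma 4.

**Strict monotonicity.** Let $\tilde p=rp$ with $0<r<1$. Let $\tilde c$ be the worst-case utility just constructed for $\tilde p$, with associated $\tilde W,\tilde H,\tilde V$ and first threshold $\tilde t_1<1$. For acceptance probability $p$, use the utility $c_j=\tilde W_j(r)$. By (1),
$$W_j(t)=\tilde W_j(rt),\qquad W_1(p)=1,\qquad H(t,v)=\tilde H(rt,v).$$
Also by (1), $\tilde W_j(rt)=\sum_i\mathbb P(\mathrm{NB}(j,r)=i)\,\tilde W_i(t)$. Jensen's inequality and $\sum_j\mathbb P(\mathrm{NB}(j,r)=i)=r$ then give $\tilde H(rt,v)\le\tilde H(t,v)$. So $\tilde V$ is a supersolution for $c$ at probability $p$.

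On an interval just to the right of $\tilde t_1$, we have $\tilde W_1(rt)<\tilde V(t)<\tilde W_1(t)$. On that interval, $H(t,\tilde V)=0<-\tilde V'$. The optimal rule for $p$ has $S>0$ throughout, since it has finitely many thresholds and $t_1>0$. Applying (3) to this rule yields
$$\gamma(p)\le\sum_\ell c_\ell f_\ell<\tilde V(0)=\gamma(\tilde p).\qquad∎$$
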